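\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\t{\widetilde}
\def\inte{\operatorname{int}}
\def\spn{\operatorname{span}}
\def\Im{\operatorname{Im}}

\title{Isometries of the visual angle metric are similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\em Keywords: visual angle metric; isometries; differentiability; nearest points.}

\noindent{\em 2020 Mathematics Subject Classification: 30C65, 51K05, 53C60.}

\begin{abstract}
The visual angle distance between two points of a domain $G\subsetneq\R^n$ is the largest angle under which they are seen from $\partial G$. We show that a map preserving this distance sends almost every inscribed sphere to a sphere by a similarity, unless the sphere touches the boundary at a corner, in which case the map preserves the directions from that corner.

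As a consequence, every distance-preserving map between two domains of $\R^n$, $n\geq2$, is the restriction of a Euclidean similarity and is onto. No convexity, boundedness or regularity is required of the domains.
\end{abstract}

\section{Introduction}

Geometric function theory in general domains relies on several substitutes for the hyperbolic metric, each defined in terms of the boundary. A basic problem about any of them is to find its isometries; see Vuorinen's surveys of open problems \cite{Vu07,Vu11}. The expected answer is

{\em The isometries are similarities or M\"obius transformations, apart from a few exceptional domains,}

\noindent but each metric has needed its own argument. For the Apollonian metric in the plane see \cite{HI}, and for the distance ratio metric see \cite{HIL}. Quasihyperbolic isometries were studied in \cite{MO,Hasto} and have recently been classified in \cite{Pandey}. Isometries of Ferrand's metric have recently been shown to be conformal \cite{Ferrand}.

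This paper deals with the {\em visual angle metric} of Kl\'en, Lind\'en, Vuorinen and Wang \cite{KLVW},
$$v_G(x,y)=\sup_{z\in\partial G}\angle(x,z,y)\in[0,\pi],\qquad x,y\in G.$$
It is a metric on the domain $G\subsetneq\R^n$ provided that $\partial G$ is not a proper subset of a line. We call such domains {\em admissible}. Similarities preserve $v_G$, while M\"obius self-maps of the ball can change it by a factor arbitrarily close to 2 \cite{KLVW}. Further estimates and formulas can be found in \cite{HVW,FKV}. The closest result on isometries that we know of is due to Wang and Vuorinen \cite{WV}:

{\em A map between convex domains that is $L$-bilipschitz for the visual angle metrics is quasiconformal, with linear dilatation at most $4L^2$.}

\noindent For isometries this gives the bound 4, and only in convex domains. We have found no classification of the isometries in the literature, even for the disc. Our main result solves the problem for all admissible domains.

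\begin{theorem}\label{main}
Let $n\geq2$, let $G,\t G\subsetneq\R^n$ be admissible domains and let $f:G\to\t G$ satisfy
$$v_{\t G}(f(x),f(y))=v_G(x,y)\quad\text{for all }x,y\in G.$$
Then $f$ is the restriction of a similarity of $\R^n$, and $f(G)=\t G$.
\end{theorem}

\begin{corollary}
The metric space $(G,v_G)$ determines the admissible domain $G\subset\R^n$ up to similarity. Its isometry group is the group of similarities preserving $G$. In particular, the isometry group of the unit ball is $O(n)$.
\end{corollary}

The quasihyperbolic metric is infinitesimally a multiple of the Euclidean one, so its isometries are conformal from the outset. This is not so for $v_G$, and the local version of Theorem~\ref{main} is false (Remark~\ref{local}). We work instead with pairs of points at distance close to $\pi/2$, using two facts:
\begin{enumerate}
\item $v_G$ is differentiable at $(x,y)$, where $0<v_G(x,y)<\pi$, exactly when the supremum is attained at a single point. That point can be read off the gradient.
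\item $v_G(x,y)=\pi/2$ exactly when $[x,y]$ is a diameter of an open ball in $G$ that touches $\partial G$. As the diameter turns along a great circle through the point of contact, the two partial gradients depend on $x$ and on $y$ separately.
\end{enumerate}
Using the differentiability of a distance function as an invariant that detects directions is a known device; for convex curves in normed planes see \cite{CS}.

\subsection{Notations and background}

Throughout, $G$, $\t G$ and $f$ are as in Theorem~\ref{main}. We write $v=v_G$, $E=\R^n\setminus G$ and $d(x)=\operatorname{dist}(x,E)$. A tilde denotes the corresponding object for $\t G$. Since $G$ is admissible, $E$ is not contained in any line that meets $G$.

The supremum defining $v$ may be taken over $E$. Indeed, a point of $E$ that sees $[x,y]$ under a positive angle can be moved towards $x$, along a circular arc or a segment and without changing the angle, until it reaches $\partial G$. If $v(x,y)>0$ the supremum is attained, and the points of $E$ that attain it are called {\em extremal} for $(x,y)$.

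We need the shape of the set $\Theta=\{\zeta:\angle(x,\zeta,y)\geq\theta\}\cup\{x,y\}$, for $0<\theta<\pi$. Put
$$o=\frac{x+y}2,\qquad R=\frac{|x-y|}{2\sin\theta},\qquad \kappa=R|\cos\theta|.$$
Let $u$ run over the unit vectors orthogonal to $x-y$. By the inscribed angle theorem,
\begin{equation}\label{envelope}
\Theta=\bigcup_u\overline B(o+\kappa u,R)\ \text{ if }\theta\leq\frac\pi2,\qquad
\Theta=\bigcap_u\overline B(o+\kappa u,R)\ \text{ if }\theta\geq\frac\pi2.
\end{equation}
When $\theta\leq\pi/2$, the interior points of these balls see $[x,y]$ under an angle greater than $\theta$.

We will use three published results.
\begin{itemize}
\item (Matveev and Troyanov \cite[Corollary C]{MT}.) A distance-preserving bijection between manifolds with locally Lipschitz Finsler metrics is a diffeomorphism of class $C^{1,1}_{\rm loc}$. The norms need not be smooth or strictly convex.
\item (Alexandrov; see \cite[Theorem 14.25]{Villani}.) If $\psi:\R^n\to\R$ is convex, then at almost every $m$ it has a second order Taylor expansion with a symmetric Hessian $L$, and $\partial\psi(m+h)=\nabla\psi(m)+Lh+o(|h|)$.
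\item (Liouville; see \cite{Hartman}.) For $n\geq3$, a conformal $C^1$ diffeomorphism between domains of $\R^n$ is a M\"obius transformation.
\end{itemize}

For $x\in G$ and $z\in E$ put $\xi_x(z)=(z-x)/|z-x|^2$, and let
$$N(x,w)=\sup_{z\in E}|w\wedge\xi_x(z)|.$$
This is a norm in $w$, it is locally Lipschitz in $(x,w)$, and
\begin{equation}\label{maxN}
\max_{|w|=1}N(x,w)=1/d(x).
\end{equation}

\begin{lemma}\label{regular}
The set $f(G)$ is open, and both $f$ and $f^{-1}:f(G)\to G$ are of class $C^{1,1}_{\rm loc}$.
\end{lemma}

\begin{proof}
We have $\sin\angle(x,z,y)=|(y-x)\wedge\xi_x(z)|\,|z-x|/|z-y|$. Therefore, locally uniformly,
\begin{equation}\label{inf}
v(x,y)=N(x,y-x)+O(|x-y|^2).
\end{equation}
Suppose that $v(x,x_k)\to0$. If a subsequence of $(x_k)$ tended to a point $b\neq x$, or to infinity with a limiting direction, then $E$ would lie on a line through $x$. So $x_k\to x$, and $v$ induces the Euclidean topology. The same holds for $\t v$. Hence $f$ is a topological embedding, and $f(G)$ is open by invariance of domain.

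By \eqref{inf}, the $v$-length of a curve is its length for the Finsler metric $N$. Thus $f$ is a distance-preserving bijection between the Finsler manifolds $(G,N)$ and $(f(G),\t N)$. The theorem of Matveev and Troyanov applies to $f$ and to $f^{-1}$.
\end{proof}

\begin{lemma}\label{gradient}
Let $\theta=v(x,y)\in\,]0,\pi[$ and let $z$ be extremal. Write $x=z+a_1R_1$ and $y=z+a_2R_2$, with $a_i>0$ and $|R_i|=1$. Let $T_i$ be the result of turning $R_i$ through a right angle in $\spn\{R_1,R_2\}$, in the sense from $R_1$ to $R_2$. Then
\begin{equation}\label{RT}
T_1\cdot T_2=\cos\theta,\qquad R_1=\frac{\cos\theta\,T_1-T_2}{\sin\theta},\qquad R_2=\frac{T_1-\cos\theta\,T_2}{\sin\theta}.
\end{equation}
The function $v$ is differentiable at $(x,y)$ if and only if $z$ is the only extremal point, and then $\nabla_xv=-T_1/a_1$ and $\nabla_yv=T_2/a_2$.
\end{lemma}

\begin{proof}
The identities \eqref{RT} are plane trigonometry. The smooth function $\angle(\cdot,z,\cdot)$ touches $v$ from below at $(x,y)$ and has the stated partial gradients. So, if $v$ is differentiable, its gradient determines $a_1,T_1,T_2$, and then $z$ by \eqref{RT}. Conversely, if $z$ is the only extremal point, the extremal points of nearby pairs tend to $z$. Comparing $v$ with the angles at those points gives differentiability.
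\end{proof}

For $z\in\partial G$ consider the closed convex set
$$V(z)=\{m\in\R^n:|m-z|=d(m)\}.$$
We call $z$ a {\em corner} if $V(z)$ has interior points. The interiors of these sets are disjoint, so there are at most countably many corners. For $m\in G$ let $S_m$ be the sphere with centre $m$ and radius $d(m)$.

\begin{definition}\label{gooddef}
A point $m\in G$ is {\em good} if it has a unique nearest point $z\in E$ and:
\begin{enumerate}
\item[(a)] there is a symmetric matrix $L=L(m)$ such that the nearest points of $m+h$ are $z+Lh+o(|h|)$;
\item[(b)] $B(m,d(m))$ is contained in a strictly larger open ball in $G$;
\item[(c)] $2$ is not an eigenvalue of $L$;
\item[(d)] if $z$ is a corner, then $m\in\inte V(z)$.
\end{enumerate}
For a good point we write $r=d(m)$ and $\nu=(m-z)/r$.
\end{definition}

Note that $L\nu=0$, and that $L=0$ if $z$ is a corner.

\begin{lemma}\label{good}
Almost every point of $G$ is good.
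\end{lemma}

\begin{proof}
The function
$$\psi(m)=\tfrac12\big(|m|^2-d(m)^2\big)=\max_{z\in E}\big(m\cdot z-\tfrac12|z|^2\big)$$
is convex, and the nearest points of $m$ are subgradients. Let $D\subset G$ be the set of full measure given by Alexandrov's theorem. Each $m\in D$ has a unique nearest point $z=p(m)$ and satisfies (a).

Since $\psi\leq|\cdot|^2/2$, for $m\in D$ there is $C>1/2$ such that $\psi(m+h)\leq\psi(m)+z\cdot h+C|h|^2$ for all $h$. Given $z_1\in E$, take $h=(z_1-z)/(2C)$. This gives
$$\frac{|z_1-z|^2}{2C}\leq|m-z_1|^2-r^2=|z_1-z|^2-2r\nu\cdot(z_1-z).$$
So $z_1\notin B(z+r_1\nu,r_1)$, where $r_1=r/(1-1/(2C))$. This is (b).

For (c), let $A_\lambda$ be the set of $m\in D$ such that $\lambda$ is an eigenvalue of $L(m)$. For $0<t<1$ put $\Phi_t(m)=tm+(1-t)p(m)$. As $p$ is monotone, $\Phi_t$ has a Lipschitz inverse on its image. A nearest point $z'$ of any $m'$ is also a nearest point of $tm'+(1-t)z'$. So, if $m$ and $\Phi_t(m)$ belong to $D$,
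$$L(\Phi_t(m))\,\big(tI+(1-t)L(m)\big)=L(m).$$
Thus $\Phi_t(A_2)\cap D\subset A_{2/(2-t)}$. If $A_2$ had positive measure, so would uncountably many of the sets $A_\lambda$. This is impossible, since each point lies in at most $n$ of them.

Finally, (d) holds outside the boundaries of countably many convex sets.
\end{proof}

Let $\Sigma=\{(m,u)\in G\times S^{n-1}:m\pm d(m)u\in G\}$, an open set of full measure. By \eqref{envelope}, the map $(m,u)\mapsto(m+d(m)u,m-d(m)u)$ is a locally bilipschitz parameterization of $\{v=\pi/2\}$ by $\Sigma$. Hence $f$ induces a locally bilipschitz map $F:\Sigma\to\t\Sigma$. Images and preimages of null sets under $F$ are null.

Let $m$ be good and $u\neq\pm\nu$. Denote by $e$ the unit vector in the direction of $u-(u\cdot\nu)\nu$. We call $(m,u)$ {\em generic} if:
\begin{enumerate}
\item[(G1)] either $L=0$ or $Ke\cdot e\neq0$, where $K=(I-L/2)^{-1}L$;
\item[(G2)] either $z$ is a corner or $e\notin\spn(V(z)-z)$.
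\end{enumerate}
The matrix $K$ is symmetric and $K\nu=0$. If $z$ is not a corner, the span in (G2) is a proper subspace containing $\nu$. So almost every pair is generic.

For a good point $m$ and a unit vector $e\perp\nu$, we parameterize a great circle of $S_m$, with $z$ removed, by
$$c(s)=z+2r\sin s\,\rho(s),\qquad \rho(s)=\cos s\,e+\sin s\,\nu,\qquad 0<s<\pi.$$
The points $c(s)$ and $c(s+\pi/2)$ are antipodal. The parameters $e$ and $s\in\,]0,\pi/2[$ are polar coordinates for $u=(c(s)-m)/r$. ``Almost every circle'' means almost every $m$ and almost every $e$; for $n=2$ this includes both values of $e$.

\section{Main results}

We first follow $f$ along one great circle, and then over a whole sphere $S_m$. The resulting dichotomy will force $f$ to be conformal.

\begin{lemma}\label{extremal}
Let $m\in G$ have a unique nearest point $z$, and let $x,y\neq z$ be antipodal points of $S_m$.
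\begin{enumerate}
\item[(i)] If $m$ is good, then $z$ is the only extremal point for all pairs close to $(x,y)$ on the great circle through $x,y,z$.
\item[(ii)] If $m\in\inte V(z)$, then $z$ is the only extremal point for all pairs close to $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x',y')$ be such a pair and $\theta=\angle(x',z,y')$. We use the notation of \eqref{envelope} for it, and must show that $\Theta\cap E=\{z\}$. The circumcentre of $x',y',z$ is one of the points $o+\kappa u$, say $o+\kappa u_0$. It equals $m$ in (i) and belongs to $\inte V(z)$ in (ii). So the corresponding closed ball meets $E$ only at $z$. This settles the case $\theta\geq\pi/2$. Assume that $\theta<\pi/2$.

(i) Choose $\delta>0$ with $B(m+\delta\nu,r+\delta)\subset G$. As $\nu\in\spn\{u_0,x'-y'\}$,
$$|o+\kappa u-(m+\delta\nu)|^2=\delta^2+2\kappa(1-u\cdot u_0)(\kappa+\delta\,\nu\cdot u_0).$$
Here $\nu\cdot u_0=(\kappa-H)/r$, where $H$ is the distance from $z$ to the line $x'y'$. For pairs close to $(x,y)$, $\kappa$ is small and $H$ is bounded below, so the last factor is negative. Thus every ball with $u\neq u_0$ lies in $B(m+\delta\nu,r+\delta)$.

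(ii) All the centres $o+\kappa u$ are close to $m$, so they lie in $\inte V(z)$. Their distance to $z$ is at least $R$, because $z$ sees $[x',y']$ under the angle $\theta$ exactly. So each of the closed balls meets $E$ at most at $z$.
\end{proof}

The next statement allows a map defined on part of the domain, so that it also applies to $f^{-1}$ with the roles of $G$ and $\t G$ exchanged.

\begin{proposition}\label{circles}
Let $g$ be a diffeomorphism from an open subset of $G$ onto an open subset of $\t G$ that takes $v$ to $\t v$, with $g$ and $g^{-1}$ of class $C^{1,1}_{\rm loc}$. Almost every circle $c$ has the following property.

Let $I\subset\,]0,\pi/2[$ be an open interval such that $X=g\circ c$ is defined on $I\cup(I+\pi/2)$. Then on this set
\begin{equation}\label{planar}
X(s)=Z+b(s)\t\rho(s),
\end{equation}
where $b>0$, $\t\rho$ is a unit speed great circle of $S^{n-1}$, and $Z\in\t E$ is a nearest point of every midpoint
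$$M(s)=\tfrac12\big(X(s)+X(s+\pi/2)\big),\qquad s\in I.$$
If $Z$ is not a corner, then $M$ is constant on $I$.
\end{proposition}

\begin{proof}
By Fubini's theorem, almost every circle is such that $(X(s),X(s+\pi/2))$ corresponds to a generic pair of $\t\Sigma$ for almost every $s$ for which it is defined. Fix such a circle. Define a unit vector $T(s)$ and a number $b(s)>0$ by
\begin{equation}\label{Tb}
\frac{T(s)}{b(s)}=Dg(c(s))^{-\top}\,\frac{\rho'(s)}{2r\sin s}.
\end{equation}
Both are locally Lipschitz functions of $s$.

Let $s\in I$, $t=s+\pi/2$, and let $(\sigma,\tau)$ be close to $(s,t)$. By Lemmas~\ref{extremal} and~\ref{gradient}, $v$ is differentiable at $(c(\sigma),c(\tau))$ and takes the value $\theta=\tau-\sigma$ there. Hence $\t v$ is differentiable at $(X(\sigma),X(\tau))$, with partial gradients $-T(\sigma)/b(\sigma)$ and $T(\tau)/b(\tau)$. By Lemma~\ref{gradient} this pair has a unique extremal point $Z(\sigma,\tau)$, and
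\begin{equation}\label{Z}
T(\sigma)\cdot T(\tau)=\cos(\tau-\sigma),\qquad Z(\sigma,\tau)=X(\sigma)-b(\sigma)R_1=X(\tau)-b(\tau)R_2.
\end{equation}
Here $R_1,R_2$ are given by \eqref{RT} with $T_1=T(\sigma)$ and $T_2=T(\tau)$. The point $Z(s,t)$ is a nearest point of $M(s)$.

\begin{claim}
For almost every $s\in I$ we have $T'(s)=T(t)$ and $T'(t)=-T(s)$, and the derivative of $s\mapsto Z(s,s+\pi/2)$ vanishes.
\end{claim}

Take $s$ such that the image pair is generic and $T,b$ are differentiable at $s$ and at $t$. Let $\t L,\t K,\t\nu,\t e$ be the data of the image pair. At $(s,t)$ we have $R_1=-T(t)$ and $R_2=T(s)$. These vectors span the plane $\Pi=\spn\{\t\nu,\t e\}$. Put
$$\alpha=T'(s)-T(t),\qquad\beta=T'(t)+T(s).$$
Differentiating the first identity in \eqref{Z} gives
$$T'(s)\cdot T(t)=1,\qquad T(s)\cdot T'(t)=-1,\qquad T'(s)\cdot T'(t)=0.$$
So $\alpha$ and $\beta$ are orthogonal to $\Pi$ and to each other. From \eqref{RT} we get, at $(s,t)$,
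$$\partial_\sigma R_1=R_2,\qquad\partial_\tau R_1=-\beta,\qquad\partial_\sigma R_2=\alpha,\qquad\partial_\tau R_2=-R_1.$$
The two expressions for $Z$ now give
$$\partial_\sigma Z=-b(t)\alpha,\quad\partial_\tau Z=b(s)\beta,\quad X'(s)-\partial_\sigma Z\in\Pi,\quad X'(t)-\partial_\tau Z\in\Pi.$$
Let $q=-b(t)\alpha+b(s)\beta$, the derivative of $Z(s,s+\pi/2)$. Then $M'(s)=(q+k)/2$ for some $k\in\Pi$. By Definition~\ref{gooddef}(a), $q=\t L(q+k)/2$, that is,
$$q=\tfrac12\t Kk=\tfrac12(k\cdot\t e)\,\t K\t e.$$
But $q\cdot\t e=0$, so (G1) forces $q=0$. As $\alpha\perp\beta$, both vectors vanish. The claim is proved.

\medskip
All the functions in the claim are locally Lipschitz. Hence $Z=Z(s,s+\pi/2)$ is constant on $I$. The curve $\t\rho(s)=-T(s+\pi/2)$ satisfies $\t\rho\,'=T$ and $\t\rho\,''=-\t\rho$ on $I$. Extend it to a unit speed great circle. Then $R_1=\t\rho(s)$ and $R_2=\t\rho(s+\pi/2)$, so \eqref{Z} gives \eqref{planar}.

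Suppose that $Z$ is not a corner, and take $s$ with generic image pair. Let $(\sigma,\tau)$ be close to $(s,t)$, with $\tau-\sigma\leq\pi/2$. By \eqref{planar}, $Z$ is extremal for $(X(\sigma),X(\tau))$. By \eqref{envelope}, the circumcentre of $X(\sigma),X(\tau),Z$ belongs to $\t V(Z)$. It also belongs to $Z+\Pi$, so by (G2) it lies on the line $Z+\R\t\nu$.

Let $C(\sigma)$ be the only circle in $Z+\Pi$ that is centred on this line and passes through $Z$ and $X(\sigma)$. We have shown that $C(\sigma)=C(\tau)$ for all the pairs above. Taking $\tau=t-\varepsilon$, and then $\sigma=s+\varepsilon$, we see that $C$ is one and the same circle near $s$ and near $t$. Its centre is $M(\sigma)$ for $\sigma$ near $s$. Thus $M'=0$ almost everywhere, and $M$ is constant.
\end{proof}

\begin{definition}
We say that $f$ {\em preserves directions from $z\in E$ near $x\in G$} if there are $Z\in\t E$ and $O\in O(n)$ such that, for all $\zeta$ close to $x$,
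\begin{equation}\label{dir}
\frac{f(\zeta)-Z}{|f(\zeta)-Z|}=O\,\frac{\zeta-z}{|\zeta-z|}.
\end{equation}
\end{definition}

\begin{remark}\label{angles}
Property \eqref{dir} holds if $\angle(f(x'),Z,f(y'))=\angle(x',z,y')$ for all $x'$ close to $x$ and all $y'$ in some nonempty open set. Indeed, since $f$ is open, we can choose $n$ points $y'$ for which the vectors $f(y')-Z$ form a basis. Taking scalar products with them gives \eqref{dir} for some linear map $O$. This map preserves length on an open subset of the unit sphere, so it is orthogonal.
\end{remark}

\begin{proposition}\label{spheres}
For almost every $(m,u)\in G\times S^{n-1}$, the point $m$ is good and at least one of the following holds:
\begin{enumerate}
\item[(A)] $f$ agrees with a similarity on $S_m\setminus\{z\}$;
\item[(B)] $z$ is a corner and $f$ preserves directions from $z$ near $m+ru$.
\end{enumerate}
\end{proposition}

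\begin{proof}
Apply Proposition~\ref{circles} to $f$ with $I=\,]0,\pi/2[$. For almost every circle, \eqref{planar} holds on $]0,\pi[$, including $s=\pi/2$ by continuity. Call the circle {\em round} if $M$ is constant.

In that case $X$ lies on the sphere with centre $M$ through $Z$, so $b(s)=2(M-Z)\cdot\t\rho(s)$. This function is positive on $]0,\pi[$, and $M-Z$ lies in the plane of $\t\rho$. Therefore, with $\t r=|M-Z|$ and $x_0=c(\pi/2)=z+2r\nu$,
\begin{equation}\label{round}
X(s)=Z+2\t r\sin s\,\t\rho(s),\qquad M=\tfrac12\big(Z+f(x_0)\big).
\end{equation}
Observe that $x_0$ does not depend on $e$.

\begin{claim}\label{cround}
Almost every circle for which $z$ or $Z$ is not a corner is round.
\end{claim}

If $Z$ is not a corner, this is part of Proposition~\ref{circles}. Suppose that $z$ is not a corner. For almost every circle and almost every $s$, the pair $(X(s),X(s+\pi/2))$ lies on a circle $\t c$ to which Proposition~\ref{circles} applies for $f^{-1}$. So the nearby antipodal pairs of $\t c$ are sent by $f^{-1}$ to pairs with constant midpoint $m$, lying in a fixed plane through $z$. These are antipodal pairs of $c$, and they fill a neighbourhood of $(c(s),c(s+\pi/2))$ among such pairs. Hence $M$ is constant near $s$. As this holds for almost every $s$, the circle is round.

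\begin{claim}
For almost every $m$, the point $Z$ does not depend on $e$.
\end{claim}

For $n=2$ there is only one circle, so let $n\geq3$. Fix $s$ such that $M=M(e,s)$ is good for almost every $e$. By \eqref{Tb} and \eqref{Z}, both $Z$ and $M$ are Lipschitz functions of $e\in S^{n-2}$. Their differentials satisfy $dZ=\t L\,dM$ almost everywhere. Where $Z$ is a corner, $\t L=0$. On the remaining set, Claim~\ref{cround} and \eqref{round} give $dM=dZ/2$ almost everywhere. There $dZ=\t L\,dZ/2$, and $dZ=0$ by Definition~\ref{gooddef}(c). Since $S^{n-2}$ is connected, the claim follows.

\medskip
Fix such a point $m$. Suppose first that $z$ or $Z$ is not a corner. Then \eqref{round} holds for almost every $e$, and $\t r$ and $\t\nu=\t\rho(\pi/2)$ do not depend on $e$. Write $\t\rho(s)=\cos s\,\t e+\sin s\,\t\nu$. Differentiating \eqref{round} at $s=\pi/2$ gives
$$\t e=(r/\t r)\,Df(x_0)e.$$
By continuity these formulas hold for every $e$. So $e\mapsto\t e$ is a linear isometry from $\nu^\perp$ to $\t\nu^\perp$, and (A) holds.

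Suppose now that $z$ and $Z$ are corners. For almost every $u$, the image pair has a good midpoint, which lies in $\inte\t V(Z)$. Lemma~\ref{extremal}(ii), applied in both domains, shows that $\angle(f(x'),Z,f(y'))=\angle(x',z,y')$ for all $(x',y')$ close to $(m+ru,m-ru)$. Remark~\ref{angles} gives (B).
\end{proof}

We now look at all the inscribed spheres through a given point $x\in G$. Let $K_x$ be the convex hull of the compact set $\xi_x(E)\cup\{0\}$, and let $h_x\geq0$ be its support function. For a unit vector $w$ with $h_x(w)>0$ put
$$m(w)=x+\frac{w}{2h_x(w)}.$$
Then $x\in S_{m(w)}$, and the nearest points of $m(w)$ are the $z\in E$ with $w\cdot\xi_x(z)=h_x(w)$. The map $(m,u)\mapsto(m+d(m)u,-u)$ is locally Lipschitz, so it takes null sets to null sets. Hence almost every $x\in G$ has the following property:
\begin{quote}
$(*)$ For almost every $w$ with $h_x(w)>0$, the conclusion of Proposition~\ref{spheres} holds for the pair $(m(w),-w)$.
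\end{quote}
For such $w$ we write $z(w)$ for the nearest point of $m(w)$. Let $U$ be the open set of points where $Df$ is not a multiple of an orthogonal matrix.

\begin{proposition}\label{space}
If $n\geq3$, then $U$ is empty.
\end{proposition}

\begin{proof}
A linear isomorphism $A$ that is not conformal is conformal on at most two hyperplanes. Indeed, any two hyperplanes meet nontrivially, so the factor $\lambda$ is the same on all of them. Each gives a linear factor of the nonzero quadratic form $|Aw|^2-\lambda^2|w|^2$.

Let $x\in U$ satisfy $(*)$ and put $A=Df(x)$. If (A) holds for $w$, then $A$ is conformal on $w^\perp$. So (B) holds for almost every $w$ with $h_x(w)>0$. In particular there is a corner, so $E$ is not a line, and $E$ contains three noncollinear points.

Differentiating \eqref{dir} at $x$ and transposing shows that $A^\top$ maps $(f(x)-Z)^\perp$ conformally onto $(x-z)^\perp$. Thus $A^{-\top}$ is conformal on $(x-z(w))^\perp$. It follows that the vectors $\xi_x(z(w))$ lie on at most two lines through the origin, and so in a two-dimensional subspace $W$. If $P_W$ is the orthogonal projection onto $W$, we get
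$$h_x(w)\leq|P_Ww|/d(x)$$
for almost every $w$, and hence for every $w$. Taking $w\perp W$ gives $E\subset x+W$.

So almost every point of $U$ lies in the plane through three fixed noncollinear points of $E$. As $U$ is open, it is empty.
\end{proof}

In the plane every linear map is conformal on hyperplanes, and we need second derivatives. Identify $\R^2$ with $\C$. Then $x\in U$ means $\partial f(x)\,\bar\partial f(x)\neq0$.

\begin{lemma}\label{pencils}
Let $n=2$.
\begin{enumerate}
\item[(i)] If $m\in\inte V(z)$ and $x\in S_m\setminus\{z\}$, then $f$ preserves directions from $z$ near $x$.
\item[(ii)] If $x\in U$ and $Df$ is differentiable at $x$, then $f$ preserves directions near $x$ from at most six points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Moving $m$ slightly along the bisector of $x$ and $z$, we may assume that the antipode $y$ of $x$ is not $z$. By Lemma~\ref{extremal}(ii), near $(x,y)$ we have
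$$v(x',y')=\pm\big(\arg(y'-z)-\arg(x'-z)\big).$$
So each partial gradient of $v$, and hence of $\t v$ at the image pair, depends on one of the two points only. By Lemma~\ref{gradient}, the extremal point of the image pair is $Z=f(x')-a_1R_1$. Here $a_1$ and $T_1$ depend only on $x'$, and $R_1$ is a continuous unit vector orthogonal to $T_1$. So $Z$ does not depend on $y'$. By symmetry it does not depend on $x'$ either. Now apply Remark~\ref{angles}.

(ii) In the plane \eqref{dir} reads $\arg(f(\zeta)-Z)=\pm\arg(\zeta-z)+\text{const}$. Replacing $f$ by $\bar f$, it suffices to show that at most three points have the plus sign. Put
$$\eta=\frac1{x-z},\qquad\omega=\frac1{f(x)-Z},\qquad P=\omega\,\partial f(x),\qquad Q=\overline{\omega\,\bar\partial f(x)}.$$
Differentiating once and twice in a direction $\tau$ gives
$$\Im(\omega\,Df\,\tau)=\Im(\eta\tau),\qquad\Im\big(\omega\,D^2f(\tau,\tau)-\omega^2(Df\,\tau)^2\big)=-\Im(\eta^2\tau^2).$$
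The first identity says that $\eta=P-Q$. Comparing the coefficients of $\tau^2$ in the second, we obtain
\begin{equation}\label{conics}
\omega\,\partial^2f-\overline{\omega\,\bar\partial^2f}=P^2-Q^2-(P-Q)^2=2Q(P-Q).
\end{equation}
This is a pair of real quadratic equations in $\omega\in\R^2$.

Since $0\neq|\bar\partial f|\neq|\partial f|$, the right-hand side traces a nondegenerate circle that misses the origin as $\omega$ runs over the unit circle. So its real and imaginary parts are linearly independent quadratic forms with no common real zero other than $0$. They have no common nonreal linear factor either, as they would then be proportional. Thus the two conics have no common component. By B\'ezout's theorem \eqref{conics} has at most four solutions, one of which is $0$. Finally, $\omega$ determines $\eta$, and $\eta$ determines $z$.
\end{proof}

\begin{proposition}\label{plane}
If $n=2$, then $U$ is empty.
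\end{proposition}

\begin{proof}
Suppose that $U\neq\emptyset$.

\begin{claim}\label{polygon}
For every $x\in\overline U\cap G$, the set $K_x$ is the convex hull of $0$ and at most six other points.
\end{claim}

The set $K_x$ depends continuously on $x$. So we may assume that $x\in U$, that $x$ satisfies $(*)$, and that $Df$ is differentiable at $x$.

Suppose that (A) holds for $w$. The circle $S_{m(w)}$ has tangent $iw$ and curvature vector $2h_x(w)w$ at $x$. Compare the first two derivatives of $f$ along this circle with those of the similarity. According to whether the similarity is direct or opposite, we get
$$D^2f(iw,iw)=-4h_x(w)\,\bar w\,\bar\partial f\qquad\text{or}\qquad D^2f(iw,iw)=-4h_x(w)\,w\,\partial f.$$
The left-hand side is a linear combination of $w^2$, $1$ and $\bar w^2$. So, on the set $\Lambda$ of those $w$ for which a given one of the two alternatives holds, $h_x$ is a fixed linear combination of $w$, $\bar w$ and only one of $w^3,\bar w^3$.

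If $\Lambda$ has positive measure, this trigonometric polynomial must be real, so its cubic term vanishes. Then $h_x(w)=w\cdot\xi_0$ on $\Lambda$ for a fixed $\xi_0$. At almost every point of $\Lambda$ the gradient of $h_x$, which is $\xi_x(z(w))$, equals $\xi_0$. So $z(w)$ is a fixed point $z$ for these $w$. The set $V(z)$ contains $z$ and several points $m(w)$ of the bisector of $x$ and $z$, so $z$ is a corner.

We conclude that $z(w)$ is a corner for almost every $w$ with $h_x(w)>0$. As $m(w)$ is good, Lemma~\ref{pencils} shows that these $z(w)$ take at most six values. The claim follows from the continuity of $h_x$.

\begin{claim}\label{vertex}
If $x\in\overline U\cap G$ and $\xi_x(z)$ is a vertex of $K_x$, then $f$ preserves directions from $z$ near $x$.
\end{claim}

Let $w$ run over the open arc of directions that expose this vertex. The points $m(w)$ fill a relatively open interval $J\subset V(z)$ of the bisector of $x$ and $z$. We check that $J\subset\inte V(z)$.

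Otherwise, there are points $z_k\in E$ such that the bisectors of $z$ and $z_k$ come arbitrarily close to a fixed point of $J$. Each of these lines has all of $J$ on one side. So they converge to the line containing $J$, which gives $z_k\to x$, a contradiction. The claim now follows from Lemma~\ref{pencils}(i).

\medskip
Let $x\in\overline U\cap G$. Since $E$ is not contained in a line through $x$, the polygon $K_x$ has two linearly independent vertices $\xi_x(z_1)$ and $\xi_x(z_2)$. The angles $\arg(\zeta-z_1)$ and $\arg(\zeta-z_2)$ are analytic coordinates near $x$. By Claim~\ref{vertex}, $f$ takes them, up to signs and constants, to the corresponding angles at two points $Z_1,Z_2$. Since $f$ is a diffeomorphism, the latter are analytic coordinates near $f(x)$.

So $f$ is real analytic in a disc around $x$. There $\partial f\,\bar\partial f$ is not identically zero, so $U$ is dense in the disc. Hence $\overline U\cap G$ is open and equals $G$, and $f$ is analytic on $G$.

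If $z$ is a nearest point of some $x\in G$, then $\xi_x(z)$ has maximal norm in $K_x$ and is a vertex. By Claim~\ref{vertex} and analytic continuation,
\begin{equation}\label{parallel}
f(\zeta)-Z\ \text{ is parallel to }\ O(\zeta-z)\quad\text{for all }\zeta\in G.
\end{equation}
So $f$ preserves directions from $z$ near every point of $G$, after changing $O$ to $-O$ if necessary. By Lemma~\ref{pencils}(ii) there are at most six such $z$. They are dense in $\partial G$, so $G$ is the plane with finitely many points removed.

Take two of these points, $z_1$ and $z_2$, with data $Z_j,O_j$. We have $Z_1\neq Z_2$, because $f$ is a diffeomorphism. Composing with similarities on both sides, we may assume that $z_1=Z_1=-1$ and $z_2=Z_2=1$. By \eqref{parallel}, $f(\R\cap G)$ is contained in both lines $Z_j+O_j\R$. As $f$ is injective, these lines coincide, and so both are the real axis. Thus each $O_j$ is, up to sign, the identity or complex conjugation.

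If $O_1=\pm O_2$, then \eqref{parallel} gives $f(\zeta)=\zeta$ throughout or $f(\zeta)=\bar\zeta$ throughout, contrary to $U\neq\emptyset$. Otherwise take a nonzero $\zeta\in G$ on the imaginary axis. Then \eqref{parallel} puts $f(\zeta)$ on two distinct parallel lines, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{space} and~\ref{plane}, $f$ is conformal. If $n\geq3$, it is a M\"obius transformation by Liouville's theorem.

If $n=2$, we may assume that $f$ is holomorphic. Take one pair $(m,u)$ as in Proposition~\ref{spheres}. In case (A), $f$ agrees on an arc of $S_m$ with an affine function of $\zeta$ or of $\bar\zeta=\bar m+r^2/(\zeta-m)$. In case (B), one of the holomorphic functions $(f(\zeta)-Z)(\zeta-z)^{\pm1}$ has constant argument on an open set, and so is constant. Again $f$ is a M\"obius transformation.

Suppose that $f$ is not a similarity. Then it has a pole $a\notin G$, and $\|Df(x)\|$ is a constant multiple of $|x-a|^{-2}$. In case (A) of Proposition~\ref{spheres} this function would be constant on $S_m$, so that $a=m\in G$. Therefore (B) holds for almost every pair.

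In case (B), $f$ takes segments of infinitely many lines through $z$ to straight segments. All these lines must pass through the pole, so $z=a$. Hence $d(m)=|m-a|$ for almost every $m\in G$, and then for every $m\in G$. This gives $\partial G=\{a\}$, which is not admissible. So $f$ is a similarity.

Finally, put $G_1=f(G)$. By similarity invariance, $v_{G_1}=\t v$ on $G_1\times G_1$. By \eqref{inf} and \eqref{maxN},
$$\operatorname{dist}(x,\partial G_1)=\operatorname{dist}(x,\partial\t G)\quad\text{for all }x\in G_1.$$
So no point of $\partial G_1$ lies in $\t G$. As $\t G$ is connected, $G_1=\t G$.
\end{proof}

\begin{remark}\label{local}
Theorem~\ref{main} has no version for maps defined on small open sets. Let $G=\C\setminus\{-1,1,iR\}$ with $R$ large, and put $\theta_\pm(\zeta)=\arg(\zeta\mp1)$. Near $i$, the functions $\theta_+,\theta_-$ are coordinates and
$$v_G(x,y)=\max\{|\theta_+(x)-\theta_+(y)|,\ |\theta_-(x)-\theta_-(y)|\}.$$
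So a small translation $(\theta_+,\theta_-)\mapsto(\theta_++\varepsilon,\theta_-)$ preserves $v_G$ near $i$. It is not a similarity, since a similarity acting in this way would fix $\pm1$ and the directions from $-1$.

Admissibility cannot be dropped either. In $\R^n\setminus\{0\}$, every map that sends each ray from the origin into itself preserves the pseudometric $v_G$.
\end{remark}

\end{document}
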